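\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\symb}{\operatorname{symb}}
\newcommand{\rank}{\operatorname{rank}}
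\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}

\begin{document}

\title[Higher index theory via a nilpotent magnetic field]
{Twisted higher index theory on good orbifolds\\ via a nilpotent magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the twisted higher index theorem of Marcolli
and Mathai for compact good orbifolds, which contains the theorem of Connes and
Moscovici for coverings. We show, by an exact algebraic identity, that the
higher index attached to a group cocycle is an ordinary trace index of the same
operator, coupled to a magnetic field with values in an exterior algebra. The
cohomological formula then follows from the classical local index theorem, with
no further asymptotic analysis. We also recover the range of the area cocycle
on $K$-theory for cocompact Fuchsian groups, without using the twisted
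Kasparov isomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give a simple proof of the twisted higher index
theorem of Marcolli and Mathai \cite[Theorem 2.2]{MM2}. Let $M$ be a compact
good orbifold of even dimension, with orbifold fundamental group $\Gamma$. A
magnetic field $\omega$ on the universal orbifold cover determines a multiplier
$\sigma$ and a projective action of $\Gamma$. An elliptic operator $D$ commuting
with this action has an index in the $K$-theory of the twisted group algebra,
tensored with the smoothing operators. The theorem evaluates on this index the
higher trace defined by a group cocycle $c$ of degree $2q$:
\[
\Ind_{(c,\Gamma,\sigma)}(D)=\frac{q!}{(2\pi i)^q\,(2q)!}
\int_{T^*M}\Td(M)\,\ch(\symb D)\,f^*[c]\;e^{-\omega/2\pi},
\]
where $f$ is the classifying map. When $M$ is smooth and $\omega=0$, this is the
theorem of Connes and Moscovici \cite{CM}.

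The proof in \cite{MM2} reduces the formula to the localized index theorem of
\cite{CM}. That theorem carries the difficulty: one must find the small time
limit of a product of $2q+1$ kernels of heat type, which is done with Getzler's
symbol calculus. Moscovici and Wu \cite{MW} and, recently, Ma and Yu \cite{MY}
compute the corresponding limit for idempotents of finite propagation. Lott
\cite{Lott} uses superconnections over a noncommutative base, and Perrot
\cite{Pe} uses bivariant entire cyclic cohomology. Nistor \cite{Ni} uses excision
in periodic cyclic cohomology. Pflaum, Posthuma and Tang \cite{PPT1}, \cite{PPT2}
treat orbifolds and proper actions by means of the algebraic index theorem for
deformation quantizations.

Our method is to treat the cocycle as one more magnetic field. Take anticommuting
variables $\theta_\gamma$, $\gamma\in\Gamma$, and an equivariant partition of
unity $\rho_\gamma$, and put $\theta=\sum\rho_\gamma\theta_\gamma$. The operator
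\[
D^\sharp=D+\theta D\theta
\]
lies in an algebra on which $c$ defines an ordinary trace. A few lines of
algebra, based on $\theta^2=0$, show that the index of $D^\sharp$ for this trace
is $(-1)^q\binom{2q}{q}$ times the higher index of $D$. If $D$ is a Dirac
operator, then so is $D^\sharp$: it is $D$ coupled to the potential
$\theta\,d\theta$. Its index is therefore given by the usual local formula, and
the Chern character of the new field supplies the factor $f^*[c]$.

Several of the ideas have earlier sources. That even cyclic cocycles are traces
on nilpotent extensions, to be evaluated on lifted idempotents, is due to Cuntz
and Quillen \cite{CQ}, and is used in index theory in \cite{Ni}, \cite{Pe}. The
product in our algebra is a form of their Fedosov product. That a class of degree
two can be detected by varying a magnetic field goes back to St\v{r}eda \cite{St}
and Gromov \cite[\S9]{Gr}. We also use the approximate identities of Atiyah and
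Bott \cite{AB}, and an anticommutation identity of Avron, Seiler and Simon
\cite{ASS1}. What appears to be new is the realization of the nilpotent extension,
in every degree, by an abelian connection. This is what makes the classical
local theorem applicable as it stands.

Section 1 fixes notation and states the two classical theorems that we use, and
section 2 contains the proof. In section 3 we turn to the main application in
\cite{MM2}, and show that for a cocompact Fuchsian group the normalized area
cocycle takes as its values on $K$-theory exactly the integer multiples of the
orbifold Euler characteristic.

To summarize, the proof of the index formula needs the standard pseudodifferential
calculus, the local index theorem for a Dirac operator on a closed manifold, and
Bott periodicity for a compact group. None of these involves $\Gamma$, $\sigma$
or $c$, and some input of this kind is unavoidable, since the case $\Gamma=1$ is
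the Atiyah--Singer theorem. There is no new rescaling argument, no heat kernel
estimate on the cover, and no computation of cyclic or Alexander--Spanier
cohomology. The singular points and the multiplier need no separate treatment.

\section{Preliminaries}

Let $M$ be a compact good orbifold of even dimension $n>0$, and let $X$ be its
universal orbifold cover. The group $\Gamma$ acts on the manifold $X$
effectively, properly and cocompactly. Fix an invariant metric, and a real
function $\chi\in C_c^\infty(X)$ such that
\[
\sum_{\gamma\in\Gamma}\rho_\gamma=1,\qquad\text{where }\rho=\chi^2,\quad
\rho_\gamma=\rho\circ\gamma^{-1}.
\]
The integral of an invariant form $\beta$ over $M$ is $\int_X\rho\beta$, and
similarly for $T^*M$.

Let $\omega=d\eta$ be an invariant real $2$-form on $X$, and let $L$ be the
trivial line bundle with connection $\nabla=d+i\eta$. Each $\gamma$ lifts to a
unitary automorphism of $L$ preserving $\nabla$. For any equivariant bundle $E$
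we obtain operators $T_\gamma$ on sections of $E\otimes L$, and a multiplier
$\sigma$, with
\[
T_1=1,\qquad T_\gamma T_{\gamma'}=\bar\sigma(\gamma,\gamma')T_{\gamma\gamma'},
\qquad T_\gamma\,\rho=\rho_\gamma T_\gamma .
\]
Let $\Psi$ consist of the pseudodifferential operators between such bundles that
commute with all $T_\gamma$ and have \emph{finite propagation}, that is, kernels
supported within bounded distance of the diagonal. Their principal symbols are
$\Gamma$-invariant. Every invariant symbol occurs, since any quantization $B$ of
it can be replaced by $\sum T_\gamma\chi B\chi T_\gamma^{-1}$. The usual
construction gives each elliptic element of $\Psi$ a parametrix in $\Psi$,
depending smoothly on any parameters. The operators $\widetilde D\otimes\nabla$
of \cite{MM2}, with $\widetilde D$ an invariant first order elliptic differential
operator, are elliptic elements of $\Psi$ with the same symbol as $\widetilde D$.

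As in \cite{CM} and \cite[\S1]{MM2}, group cochains are alternating invariant
functions on $\Gamma^{k+1}$. Fix a complex valued cocycle $c$ of degree $2q$, and
put
\[
\alpha_c=\sum c(\gamma_0,\dots,\gamma_{2q})\,
\rho_{\gamma_0}\,d\rho_{\gamma_1}\wedge\dots\wedge d\rho_{\gamma_{2q}} .
\]
This is the pullback of the Whitney form of $c$ by the classifying map
$f(x)=\sum\rho_\gamma(x)\gamma$ into the simplex spanned by $\Gamma$. So it is a
closed invariant form representing $f^*[c]$.

We now recall the classical results. Let $Y$ be an oriented Riemannian manifold
of dimension $n$, and $E=E^+\oplus E^-$ a Clifford module with a Clifford
connection and relative Chern character $\ch(E/S)$. Let $W$ be a vector bundle
with a connection, not necessarily unitary, of curvature $\Theta$, and let $\cD$
be the Dirac operator of $E\otimes W$. Consider the truncated formal heat kernel
of $\cD^2$,
\[
k_t(x,y)=\psi(d(x,y))\,(4\pi t)^{-n/2}e^{-d(x,y)^2/4t}\sum_{j=0}^{J}t^j\Phi_j(x,y).
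\]
Here $\psi$ has small support and equals $1$ near $0$, and the $\Phi_j$ solve the
transport equations along the geodesic from $y$ to $x$. By construction, $k_t$
preserves the grading, is natural under isomorphisms of the data, and
intertwines parallel bundle maps $W\to W'$.

\begin{thm}[Local index theorem {\cite[Theorems 2.26, 2.30, 4.1]{BGV}}]
\label{local}
Given $l$, the following hold for $J$ large, uniformly on compact sets as
$t\to0$.
\begin{itemize}
\item[(a)] $k_tK\to K$ for every smooth kernel $K$.
\item[(b)] The kernel of $\cD k_t-k_t\cD$ tends to $0$ in $C^l$.
\item[(c)] $\str_E k_t(x,x)\,dx$ tends to the component of degree $n$ of the
$\operatorname{End}(W)$-valued form
$\widehat A(Y)\ch(E/S)\exp(i\Theta/2\pi)$.
\end{itemize}
\end{thm}

In \cite{BGV} the manifold is closed, and (a), (b) hold because
$k_t-e^{-t\cD^2}\to0$ in $C^{l+1}$. Near a given point the assertions involve only
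the data on a small ball, and these can be transplanted to a torus. So
compactness is not needed.

\begin{thm}[Bott periodicity {\cite[\S6]{At}, \cite[\S5]{Kas}}]\label{bott}
Let $P$ be a compact $\Spin(n)$-space, and let $S^\pm$ be the half spin
representations. Sending $W$ to the symbol
$\cl(\xi):S^+\otimes W\to S^-\otimes W$ defines an isomorphism
$K_{\Spin(n)}(P)\to K_{\Spin(n)}(P\times\R^n)$.
\end{thm}

Finally, let $\Td(M)$ be the Todd class of $TM\otimes\C$. For the positive part
$D$ of the Dirac operator of an equivariant Clifford module $E$, and a closed
invariant form $\beta$, integration over the fibres gives
\begin{equation}\label{fibre}
\int_{T^*M}\Td(M)\ch(\symb D)\,\beta=\int_M\widehat A(M)\ch(E/S)\,\beta .
\end{equation}
This is the usual computation with universal characteristic classes \cite{AS3},
and it fixes our orientation convention for $T^*M$.

\section{Twisted higher index theorem}

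\subsection{The index map and the higher traces}

We first recall the definition of the higher index. Let $D\in\Psi$ be elliptic,
from $E^+\otimes L$ to $E^-\otimes L$. Let $Q$ be a parametrix, and put
$R_0=1-QD$, $R_1=1-DQ$ and
\[
e(D,Q)=\begin{pmatrix}R_0^2&(R_0+R_0^2)Q\\ R_1D&1-R_1^2\end{pmatrix},\qquad
e_0=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad R=e(D,Q)-e_0 .
\]
The operator $R$ is smoothing. The matrix $e(D,Q)$ is idempotent, because it is
the product of the column $(R_0,D)^t$ and the row $(R_0,(1+R_0)Q)$, whose product
in the other order is $1$.

Let $\C(\Gamma,\sigma)$ be the twisted group algebra, with
$\delta_\gamma\delta_{\gamma'}=\sigma(\gamma,\gamma')\delta_{\gamma\gamma'}$ and
canonical trace $\tr$. Let $\cR$ be the algebra of rapidly decreasing matrices,
realized as the smoothing operators on a closed manifold containing a
neighbourhood of the support of $\chi$. The smoothing operators in $\Psi$ are
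mapped to $\cR(\Gamma,\sigma)=\C(\Gamma,\sigma)\otimes\cR$ by
\[
\iota(K)=\sum_\gamma\delta_\gamma\otimes\chi KT_\gamma\chi .
\]
This is a homomorphism, since $T_\gamma\chi^2=\rho_\gamma T_\gamma$ and
$\sum\rho_\gamma=1$. The index of $D$ is
\[
\Ind_\sigma(D)=[e_0+\iota R]-[e_0]\in K_0(\cR(\Gamma,\sigma)).
\]
The higher trace of $c$ is the cyclic cocycle
\[
\tr_c(\delta_{g_0}\otimes r_0,\dots,\delta_{g_{2q}}\otimes r_{2q})
=c(1,g_1,g_1g_2,\dots,g_1\cdots g_{2q})\,
\tr(\delta_{g_0}\cdots\delta_{g_{2q}})\Tr(r_0\cdots r_{2q}),
\]
and the higher index is its pairing with $\Ind_\sigma(D)$, namely
$\Ind_{(c,\Gamma,\sigma)}(D)=\tr_c(\iota R,\dots,\iota R)$.

In this expression, move all the $T_{g_j}$ to the right. Their product is a
scalar, which cancels $\tr(\delta_{g_0}\cdots\delta_{g_{2q}})$. Put
$\gamma_j=g_0\cdots g_{j-1}$. Since $c$ is invariant under $\Gamma$ and under
cyclic permutations, we get the finite sum
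\begin{equation}\label{pairing}
\Ind_{(c,\Gamma,\sigma)}(D)=\sum c(1,\gamma_1,\dots,\gamma_{2q})
\Tr(\rho R\rho_{\gamma_1}R\cdots\rho_{\gamma_{2q}}R).
\end{equation}

\subsection{Group cocycles as traces}

Let $\Lambda$ be the exterior algebra on generators $\theta_\gamma$,
$\gamma\in\Gamma$, with the action $g\theta_\gamma=\theta_{g\gamma}$. Let
$\partial$ be the odd derivation with $\partial\theta_\gamma=1$. We regard $c$ as
the linear form on $\Lambda$ given by
\[
c(\theta_{\gamma_0}\cdots\theta_{\gamma_{2q}})=c(\gamma_0,\dots,\gamma_{2q})
\]
in degree $2q+1$, and by zero in other degrees. It is invariant, and the cocycle
identity says that $c\circ\partial=0$. The function
$\theta(x)=\sum\rho_\gamma(x)\theta_\gamma$ satisfies
\[
\theta(gx)=g\theta(x),\qquad\partial\theta=1,\qquad\theta^2=0 .
\]
The generators $\theta_\gamma$ commute with all ordinary operators and
differential forms. Of course the function $\theta$ does not.

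Let $\Psi_j$ consist of the pseudodifferential operators of finite propagation
with coefficients in $\Lambda^j$ that commute with all $\gamma\otimes T_\gamma$.
We require that only finitely many monomials occur in the kernel on each compact
subset of $X\times X$. Thus $\Psi_0=\Psi$ and $\theta\in\Psi_1$, and $\partial$
acts on coefficients. Define an algebra of formal series by
\[
\cA=\{K=K_0+K_2+K_4+\cdots\ :\ K_j\in\Psi_j,\quad\partial K=K\theta-\theta K\}.
\]
It is closed under products by the Leibniz rule. Let $\cJ$ be the ideal of series
with smoothing terms. As with $\Psi$, we use the same letters for operators
between different bundles. For $a\in\Psi$ we have
$\partial(\theta a\theta)=a\theta-\theta a$, and therefore
\[
a^\sharp:=a+\theta a\theta\in\cA .
\]
Note that $a^\sharp=a$ if $a$ is a bundle map. By the geometric series, an
element of $\cA$ is invertible as soon as its term of degree zero is invertible
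in $\Psi$.

For $K\in\cJ$ put
\[
\Tr_c(K)=\int_X\rho(x)\,c\bigl(\theta(x)\tr K(x,x)\bigr)\,dx .
\]
Only $K_{2q}$ contributes, so no question of convergence arises.

\begin{lemma}\label{trace}
If $K\in\cA$ and $K'\in\cJ$, then $\Tr_c(KK')=\Tr_c(K'K)$.
\end{lemma}

\begin{proof}
Consider the distribution $u(x,y)=\tr K(x,y)K'(y,x)$, which has even
coefficients. Since $\partial K(x,y)=K(x,y)(\theta(y)-\theta(x))$, and likewise
for $K'$, we have $\partial u=0$. Hence
$(\theta(x)-\theta(y))u=\partial(\theta(y)\theta(x)u)$, and so
\[
w(x,y):=c(\theta(x)u(x,y))=c(\theta(y)u(x,y)).
\]
The two traces are $\iint\rho(x)w$ and $\iint\rho(y)w$. As $w$ is invariant and
has finite propagation,
\[
\iint\rho(x)w=\sum_\gamma\iint\rho(x)\rho_\gamma(y)w
=\sum_\gamma\iint\rho_{\gamma^{-1}}(x)\rho(y)w=\iint\rho(y)w.\qedhere
\]
\end{proof}

\subsection{The higher index as an ordinary index}

The operator $D^\sharp$ is invertible modulo $\cJ$. Indeed,
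\[
\widehat Q=Q^\sharp\,(D^\sharp Q^\sharp+R_1^\sharp)^{-1}
\]
is a right inverse modulo $\cJ$, whose term of degree zero is $Q$. A left inverse
is obtained in the same way, so $\widehat Q$ is two-sided. Put
$\widehat R_0=1-\widehat QD^\sharp$ and $\widehat R_1=1-D^\sharp\widehat Q$, and
define
\[
\ind_c(D)=\Tr_c(\widehat R_0)-\Tr_c(\widehat R_1).
\]
Two parametrices of $D^\sharp$ differ by an element of $\cJ$, so by Lemma
\ref{trace} this number depends only on $D$. The lemma also gives
\[
\Tr_c(\widehat R_0-\widehat R_0^2)=\Tr_c(\widehat R_0\widehat QD^\sharp)
=\Tr_c(D^\sharp\widehat R_0\widehat Q)=\Tr_c(\widehat R_1-\widehat R_1^2),
\]
whence
\begin{equation}\label{inde}
\ind_c(D)=\Tr_c\bigl(e(D^\sharp,\widehat Q)-e_0\bigr).
\end{equation}
The following identity is the heart of the proof.

\begin{prop}\label{key}
$\displaystyle\ind_c(D)=(-1)^q\binom{2q}{q}\Ind_{(c,\Gamma,\sigma)}(D)$.
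\end{prop}

\begin{proof}
Let $F_0=2e_0-1$ and $F=2e(D,Q)-1=F_0+2R$, so that $F^2=1$. We compare two
involutions in $F_0+\cJ$ whose term of degree zero is $F$. The first is
$F'=2e(D^\sharp,\widehat Q)-1$. For the second, observe that
$F^\sharp=F_0+2R^\sharp$ and
\[
(F^\sharp)^2=1+N,\qquad N=(F\theta)^2+(\theta F)^2\in\cJ,
\]
and take $\widehat F=F^\sharp(1+N)^{-1/2}$, defined by the binomial series.

The difference $\widehat F-F'$ anticommutes with $\widehat F+F'$, which is
invertible because its term of degree zero is $2F$. So $\widehat F-F'$ is
conjugate to its negative, and has trace zero. By \eqref{inde},
\[
\ind_c(D)=\tfrac12\Tr_c(\widehat F-F_0).
\]

From $\theta^2=0$ and $F^2=1$ we get $\theta F^\sharp=\theta F$ and
$\theta F\cdot N=(\theta F)^3$. Hence
\[
\theta\widehat F=\sum_{j\ge0}\binom{-1/2}{j}(\theta F)^{2j+1}.
\]
Since $F_0$ commutes with $\theta$, we have $\theta F\theta=2\theta R\theta$. So
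for $q\ge1$ the term of degree $2q+1$ in $\frac12\theta(\widehat F-F_0)$ is
\[
4^q\binom{-1/2}{q}(\theta R)^{2q}\,\theta\,(R+\tfrac12F_0).
\]
The kernel of $(\theta R)^{2q}\theta F_0$ contains the factors $\theta(x)$ and
$\theta(y)$, so it vanishes on the diagonal. Also
$4^q\binom{-1/2}{q}=(-1)^q\binom{2q}{q}$. Therefore
\[
\ind_c(D)=(-1)^q\binom{2q}{q}\sum c(\gamma_0,\dots,\gamma_{2q})
\Tr(\rho\,\rho_{\gamma_0}R\rho_{\gamma_1}R\cdots\rho_{\gamma_{2q}}R).
\]
This also holds for $q=0$, where the relevant term is $\theta R$. Conjugating
each summand by $T_{\gamma_0}^{-1}$ and using $\sum\rho_{\gamma_0^{-1}}=1$ turns
the sum into \eqref{pairing}.
\end{proof}

\subsection{Heat kernels and the nilpotent magnetic field}

\begin{prop}\label{dirac}
Suppose that $X$ has an invariant orientation. Let $\cD$ be the Dirac operator of
$E\otimes L$, where $E$ is an equivariant graded Clifford module with an
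invariant Clifford connection, and let $D$ be its positive part. Then
\[
\ind_c(D)=\frac1{q!}\Bigl(\frac{i}{2\pi}\Bigr)^{q}
\int_M\widehat A(M)\ch(E/S)\,e^{-\omega/2\pi}\,\alpha_c .
\]
\end{prop}

\begin{proof}
We have
\[
\cD^\sharp=\cD+\theta[\cD,\theta]=\cD+\theta\cl(d\theta).
\]
So $\cD^\sharp$ is the Dirac operator of $E\otimes L\otimes\Lambda$, where the
trivial bundle $\Lambda$ has the connection $d+A$, with $A=\theta\,d\theta$. The
coefficients of $A$ are even, hence central. The curvature is therefore
\[
dA=\sum d\rho_\gamma\wedge d\rho_{\gamma'}\;\theta_\gamma\theta_{\gamma'},
\qquad\text{and}\qquad c\bigl(\theta\,(dA)^q\bigr)=\alpha_c .
\]
Over a relatively compact open set only finitely many $\rho_\gamma$ are nonzero.
There we may replace $\Lambda$ by the exterior algebra $\Lambda_I$ on a finite set
$I$ of generators, and apply Theorem \ref{local} with $W=L\otimes\Lambda_I$.

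We claim that the resulting kernels $k_t=k_t^+\oplus k_t^-$ belong to $\cJ$. Right
multiplications, the parity operator and the inclusions
$\Lambda_I\subset\Lambda_{I'}$ are parallel. Hence $k_t$ is multiplication by a
smooth kernel with even coefficients, independent of $I$. It has finite
propagation, and it is invariant by naturality. Finally, $\partial+\theta$ is
parallel, because
\[
[d+A,\partial+\theta]=d\theta-\partial A=0 .
\]
So $k_t$ commutes with $\partial+\theta$. This says that
$\partial k_t=k_t\theta-\theta k_t$, and proves the claim.

By Lemma \ref{trace},
\[
\Tr_c(k_t^+\widehat R_0)-\Tr_c(k_t^-\widehat R_1)
=\Tr_c(k_t^+)-\Tr_c(k_t^-)-\Tr_c\bigl(\widehat Q\,(D^\sharp k_t^+-k_t^-D^\sharp)\bigr).
\]
Let $t\to0$. Each trace involves only a fixed compact subset of $X$. The left side
tends to $\ind_c(D)$ by (a). The last term tends to zero by (b), if $l$ is large
compared with the orders of the terms of $\widehat Q$ of degree at most $2q$. By
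(c), the remaining terms tend to
\[
\int_X\rho\,\widehat A(X)\ch(E/S)\,e^{-\omega/2\pi}\,
c\bigl(\theta\exp(i\,dA/2\pi)\bigr),
\]
which is the stated expression.
\end{proof}

\subsection{The cohomological formula}

\begin{thm}[Twisted higher index theorem]\label{main}
Let $M$ be a compact good orbifold of even dimension, with orbifold fundamental
group $\Gamma$. Let $D\in\Psi$ be elliptic, for instance
$D=\widetilde D\otimes\nabla$. Then for every cocycle $c\in Z^{2q}(\Gamma,\C)$,
\[
\Ind_{(c,\Gamma,\sigma)}(D)=\frac{q!}{(2\pi i)^q\,(2q)!}
\int_{T^*M}\Td(M)\,\ch(\symb D)\,f^*[c]\;e^{-\omega/2\pi}.
\]
\end{thm}

\begin{proof}
For Dirac operators this follows from Propositions \ref{key} and \ref{dirac} and
from \eqref{fibre}, since
\[
(-1)^q\binom{2q}{q}^{-1}\frac1{q!}\Bigl(\frac i{2\pi}\Bigr)^q
=\frac{q!}{(2\pi i)^q\,(2q)!}.
\]
The general case reduces to this one in the standard way. Passing to the
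orientation double cover of $X$, and pulling back $\rho$, $L$ and $D$, doubles
both sides. Connectedness of $X$ has not been used, so we may assume that $X$ has
an invariant orientation. The group $\Gamma$ acts freely on the oriented
orthonormal frames of $X$, with quotient a closed $\SO(n)$-manifold $P$.
Equivariant bundles on $X$ are the same as $\SO(n)$-bundles on $P$, and invariant
elliptic symbols define classes in $K_{\SO(n)}(P\times\R^n)$.

The number $\ind_c(D)$ is additive under direct sums, and vanishes for bundle
isomorphisms. It is constant on smooth families of elliptic operators, even if
the order varies. Indeed, the idempotent $e$ in \eqref{inde} then varies
smoothly, and its derivative $\dot e=[[\dot e,e],e]\in\cJ$ has trace zero. By the
description of $K$-theory in terms of symbols \cite[\S2]{AS1}, both sides of the
formula are therefore homomorphisms on $K_{\SO(n)}(P\times\R^n)$.

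It remains to see that Dirac symbols generate this group. It is the summand of
$K_{\Spin(n)}(P\times\R^n)$ on which the nontrivial element $\epsilon$ of the
kernel of $\Spin(n)\to\SO(n)$ acts trivially. Since $\epsilon$ acts by $-1$ on
$S^\pm$, Theorem \ref{bott} shows that this summand is generated by the symbols
$S^+\otimes W\to S^-\otimes W$ with $\epsilon$ acting by $-1$ on $W$. For such
$W$, the bundle $S\otimes W$ descends to an equivariant Clifford module on $X$,
and the symbol is that of its Dirac operator.
\end{proof}

\begin{rems}
(1) The factor $e^{-\omega/2\pi}$ is the Chern character of $(L,\nabla)$, which is
abbreviated to $e^\omega$ in \cite{MM2}.

(2) The identity $a^\sharp b^\sharp=(ab)^\sharp+[\theta,a][\theta,b]$ explains the
relation of $\cA$ to the Fedosov product of \cite{CQ}.

(3) Every cohomology class has an alternating representative. In degrees $0$ and
$2$, being alternating is equivalent to the normalization recalled in
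\cite[\S2.3]{MM2}. In higher degrees that normalization alone would not suffice
for the theorem. By the description of reduced cyclic cohomology in
\cite[\S2.2]{Lo}, the image of the area cocycle of $\Z^2$ under Connes' periodicity
operator is represented by a normalized $4$-cocycle. This pairs nontrivially with
$K$-theory, although $H^4(\Z^2,\C)=0$.
\end{rems}

\section{Range of the higher trace on $K$-theory}

In this section we recover \cite[Theorem 3.3]{MM2}. The proof there uses the
surjectivity of the twisted Kasparov map. We replace this by a Fredholm index.
The Fredholm module and the area formula behind the argument are due to Connes
\cite{Co}, and were used for surface groups in \cite{CHMM}. The averaging over the
position of the flux, and the reflection argument attributed to Colin de
Verdi\`ere, follow the Euclidean treatment in \cite{ASS2}; see also \cite{BES}.

Let $\Gamma\subset PSL(2,\R)$ be a cocompact Fuchsian group of signature
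$(g;\nu_1,\dots,\nu_r)$, acting on the upper half plane $\hyp$. The orbifold
$\Sigma=\Gamma\backslash\hyp$ has area $2\pi\phi$, where
\[
\phi=2(g-1)+\sum_j(1-1/\nu_j)
\]
is the negative of its orbifold Euler characteristic. Fix $o\in\hyp$. The
\emph{area cocycle} $c(\gamma_0,\gamma_1,\gamma_2)$ is the signed area of the
geodesic triangle with vertices $\gamma_jo$. It is bounded, and $f^*[c]$ is the
class of the area form. We put $[\tr_c]([P])=2i\tr_c(P,P,P)$, which is the
normalization of the pairing used in \cite[\S3]{MM2}.

As in \cite{MM2}, the extension of this pairing to the reduced $C^*$-algebra rests
on the rapid decay property \cite{Jo}, \cite{Ch}. Let $\ell(\gamma)=d(o,\gamma o)$,
and let $H^\infty$ be the space of functions $a$ on $\Gamma$ with
$(1+\ell)^sa\in\ell^2(\Gamma)$ for all $s$. Then convolution by any
$a\in H^\infty$ is bounded on $\ell^2(\Gamma)$, and $H^\infty$ is a dense
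subalgebra of $C_r^*(\Gamma,\sigma)$, stable under holomorphic functional
calculus. So $K_0(C_r^*(\Gamma,\sigma))$ is generated by projections over
$H^\infty$, to which $\tr_c$ extends.

For $z\in\hyp$, let $u_z(x)$ be the phase of $(x-z)/(x-\bar z)$, with $u_z(z)=1$.
For $z\ne x,y$ we have $u_z(y)/u_z(x)=e^{i\vartheta_z(x,y)}$, where
$\vartheta_z(x,y)\in(-\pi,\pi]$ is the oriented angle at $z$ from $x$ to $y$. Put
\[
\Pi_z(x_0,x_1,x_2)=\prod_{j\in\Z/3}\bigl(1-u_z(x_j)/u_z(x_{j+1})\bigr).
\]

\begin{lemma}\label{area}
The norm of $z\mapsto\vartheta_z(x,y)$ in $L^2(\hyp)$ is at most $C(1+d(x,y))$.
Moreover,
\[
\int_\hyp\Pi_z(x_0,x_1,x_2)\,dz=4\pi i\operatorname{Area}(x_0,x_1,x_2).
\]
\end{lemma}

\begin{proof}
If $d(x,y)\le1$, the hyperbolic sine law gives
$|\vartheta_z(x,y)|\le Ce^{-d(z,x)}$, which is square integrable. The general
bound follows by subdividing the geodesic from $x$ to $y$.

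Write $\vartheta_j=\vartheta_z(x_j,x_{j+1})$. For almost every $z$, the sum
$\sum\vartheta_j$ is $2\pi$ times the winding number of the triangle about $z$.
Expanding the product then gives $\Pi_z=2i\sum\sin\vartheta_j$. Each function
$\vartheta_j-\sin\vartheta_j$ is bounded by $\vartheta_j^2$ in absolute value, and
is odd under reflection in the corresponding side. So it has integral zero, and
$\int\Pi_z\,dz=2i\int\sum\vartheta_j\,dz$.
\end{proof}

\begin{thm}[Range of the higher trace]\label{range}
For every multiplier $\sigma$, the range of $[\tr_c]$ on
$K_0(C^*_r(\Gamma,\sigma))$ is contained in $\phi\Z$. If the Dixmier--Douady
invariant of $\sigma$ vanishes, the range equals $\phi\Z$, and the index of the
Dolbeault operator with coefficients in an orbifold bundle $\mathcal E$ is mapped
to $\phi\rank\mathcal E$.
\end{thm}

\begin{proof}
Let $P=\sum a(\gamma)\delta_\gamma$ be an orthogonal projection in
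$M_k(H^\infty)$, acting on $\ell^2(\Gamma,\C^k)$ by the regular representation.
Label the basis so that the matrix entry $P(\gamma,\gamma')$ is
$a(\gamma^{-1}\gamma')$ times a phase. The function
\[
p(\gamma_0,\gamma_1,\gamma_2)
=\tr P(\gamma_0,\gamma_1)P(\gamma_1,\gamma_2)P(\gamma_2,\gamma_0)
\]
is invariant, and
$\tr_c(P,P,P)=\sum c(1,\gamma_1,\gamma_2)\,p(1,\gamma_1,\gamma_2)$. By rapid decay,
$p(1,\cdot,\cdot)$ is absolutely summable against any polynomial in
$\ell(\gamma_1)$ and $\ell(\gamma_2)$.

Let $U_z$ be multiplication by $u_z(\gamma o)$, and let $\mathcal F$ be a
fundamental domain. By Lemma \ref{area},
\[
\int_{\mathcal F}\|[U_z,P]\|_{HS}^2\,dz
=\sum_\gamma\|a(\gamma)\|_{HS}^2\int_\hyp|u_z(o)-u_z(\gamma o)|^2\,dz<\infty .
\]
So $[U_z,P]$ is Hilbert--Schmidt for almost every $z$. The formula for $u_z$ shows
that $U_z$ is norm continuous in $z$ modulo compact operators. Hence $[U_z,P]$ is
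compact for all $z$, and $PU_zP$ is Fredholm on the range of $P$, with an index
$-m$ independent of $z$.

By \cite{ASS1}, if $U$ is unitary and $(P-UPU^*)^3$ is of trace class, then its
trace is minus the index of $PUP$. Thus, for almost every $z$,
\[
m=\sum p(\gamma_0,\gamma_1,\gamma_2)\,\Pi_z(\gamma_0o,\gamma_1o,\gamma_2o).
\]
Integrate over $\mathcal F$, and use the sum over $\gamma_0$ to unfold the
integral to $\hyp$. Fubini's theorem applies, since
$|\Pi_z|\le2|\vartheta_0\vartheta_1|$. Lemma \ref{area} gives
$2\pi\phi\,m=4\pi i\tr_c(P,P,P)$, that is, $[\tr_c]([P])=m\phi$.

If the Dixmier--Douady invariant vanishes, then $[\sigma]$ lifts to
$H^2(\Gamma,\R)$, and $\sigma$ is cohomologous to the multiplier of a magnetic
field \cite[\S2.2]{MM1}. Changing $\sigma$ by a coboundary rescales the
$\delta_\gamma$ and preserves $\tr_c$. We may therefore apply Theorem \ref{main}
to the Dolbeault operator. Since $f^*[c]$ has top degree, its index is mapped to
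\[
2i\cdot\frac1{4\pi i}\cdot2\pi\phi\rank\mathcal E=\phi\rank\mathcal E.\qedhere
\]
\end{proof}

\begin{cor}
Let $H\in\C(\Gamma,\sigma)$ be self adjoint, for instance a generalized Harper
operator with a potential. Let $P_E$ be its spectral projection below an energy
$E$ outside the spectrum. Then $2i\tr_c(P_E,P_E,P_E)\in\phi\Z$.
\end{cor}

\begin{proof}
The projection $P_E$ is a holomorphic function of $H$, so it lies in $H^\infty$.
\end{proof}

\begin{rem}
In \cite[Theorem 4.1]{MM2} the area cocycle is identified with the Connes--Kubo
cocycle $\tr^K$. We neither use nor reprove that identification, which needs a
factor depending on the signature. The group cocycle underlying $\tr^K$ is
$\sum_j(a_j\cup b_j-b_j\cup a_j)$, for a symplectic basis of $H^1(\Gamma,\Z)$. Its
class integrates to $\pm2g$ over $\Sigma$, whereas the area class integrates to
$2\pi\phi$. In particular $\tr^K=0$ when $g=0$. The corollary is the quantization
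statement of \cite[Theorem 4.5]{MM2} for the area cocycle.
\end{rem}

\end{document}
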